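\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}

\begin{document}

\title{On semisimplification and Sylow normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Etingof and Ostrik that, in characteristic $p$, the representation categories of a finite group and of the normalizer of its Sylow $p$-subgroup have equivalent semisimplifications. In place of vertices and the Green correspondence, we use a single orbit count, which shows that a morphism and its transfer differ by a negligible morphism. The proof works over any field of characteristic $p$ and shows that the inverse equivalence is given by induction. We also determine all subgroups for which restriction gives an equivalence.
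\end{abstract}

\maketitle

\section{Introduction}

The {\it semisimplification} $\overline{\mathcal C}$ of a spherical tensor category $\mathcal C$, defined by Barrett and Westbury \cite{BW}, is obtained by setting to zero the morphisms in the kernel of the trace pairing. Such morphisms are called {\it negligible}. For modular representations of finite groups, the corresponding quotient of the Green ring had been studied earlier by Benson and Carlson \cite{BC}.

Let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $\kk$ be an algebraically closed field of characteristic $p$. Etingof and Ostrik showed (\cite{EO}, Proposition 4.1 and Theorem 4.2) that restriction induces an equivalence of tensor categories
$$
\overline{\Rep_\kk G}\cong \overline{\Rep_\kk N_G(P)}.
$$
Their computations of semisimplifications for symmetric groups and Deligne categories rest on this theorem. To prove it, they first construct the functor, using a general result on surjective tensor functors, and then match the simple objects on the two sides. The second step relies on the theory of vertices, on the Green correspondence \cite{G2}, and on the fact that an indecomposable module of dimension prime to $p$ has vertex $P$, which they derive from the Mackey formula and Green's indecomposability theorem \cite{G1}. We know of no other proof in the literature. A partial analog for supergroups was obtained by Entova-Aizenbud, Serganova and Sherman \cite{ESS}, also through a study of indecomposable summands.

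The purpose of this paper is to show that the theorem needs none of these tools if one works with morphisms instead of objects. The point is that an $N_G(P)$-linear map between $G$-modules agrees with its transfer to $G$ up to a negligible morphism. This follows by counting the orbits of $P$ on $G/N_G(P)$, exactly as one shows that the number of Sylow subgroups is $1$ modulo $p$. The existence of the functor, its fullness and its essential surjectivity are all immediate from this congruence, and faithfulness holds by definition. No module is decomposed into indecomposables, and even the semisimplicity of the two categories is not used.

The ingredients are classical. The formula for the transfer on induced modules is the one behind Higman's criterion \cite{H}. Comparing a map with its transfer underlies the Green correspondence and its categorical form \cite{G3}, and the orbit count is familiar from the theory of the Brauer homomorphism \cite{BP,Br}; see Remark \ref{comments}(1). Averaging is used to show that restriction preserves negligible morphisms in \cite{EO}, Subsection 3.2, and in \cite{ESS}, Subsection 2.3. What we add is the observation that, modulo negligible morphisms, this one count proves the entire theorem.

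In Section 2 we recall the definitions. In Section 3 we prove the theorem, for any field of characteristic $p$ and any subgroup containing $N_G(P)$, and deduce from it the Green correspondence for modules of dimension prime to $p$. Finally, in Section 4 we show that the condition on the subgroup is necessary.

\section{Preliminaries}

Throughout, $\kk$ is an arbitrary field of characteristic $p>0$, $G$ is a finite group, and $\Rep_\kk G$ is the category of finite dimensional $\kk G$-modules. We write $\be$ for the trivial module and $\Tr$ for the usual trace of a linear operator.

\subsection{Negligible morphisms}

\begin{definition}
A map $f\in \Hom_G(X,Y)$ is {\it $G$-negligible} if $\Tr(fu)=0$ for every $u\in \Hom_G(Y,X)$.
\end{definition}

These maps form a tensor ideal. Indeed, they are closed under linear combinations, and under composition with $G$-linear maps by cyclicity of the trace. They are closed under tensoring with a module $Z$, on either side, because $\Tr((f\otimes \Id_Z)w)=\Tr(f\Tr_Z(w))$ and the partial trace $\Tr_Z(w)$ of a $G$-linear map $w:Y\otimes Z\to X\otimes Z$ is $G$-linear.

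\begin{definition}
The {\it semisimplification} $\overline{\Rep_\kk G}$ has the same objects as $\Rep_\kk G$, and its morphisms are the $G$-linear maps modulo the $G$-negligible ones. It inherits from $\Rep_\kk G$ the structure of a $\kk$-linear symmetric monoidal category.
\end{definition}

\subsection{Transfer and induction}

Let $H\subset G$ be a subgroup, and let $X,Y\in \Rep_\kk G$. For $f\in \Hom_H(X,Y)$ and $g\in G$, the linear map $gfg^{-1}:X\to Y$ depends only on the coset $gH$.

\begin{definition}
The {\it transfer} of $f$ is $T(f):=\sum_{gH\in G/H}gfg^{-1}$.
\end{definition}

Conjugation by $G$ permutes the summands, so $T(f)\in \Hom_G(X,Y)$.

For $V\in \Rep_\kk H$, consider the induced module
$$
\Ind V=\kk G\otimes_{\kk H}V=\bigoplus_{gH\in G/H}g\otimes V.
$$
Let $i_V:V\to \Ind V$ and $\pi_V:\Ind V\to V$ be the inclusion of and the projection onto the summand $1\otimes V$. Both are $H$-linear, since $H$ permutes the other summands, and $\pi_Vi_V=\Id_V$. For $a\in \Hom_H(V,W)$, the map $g(i_Wa\pi_V)g^{-1}$ sends $g\otimes v$ to $g\otimes a(v)$ and kills the summands other than $g\otimes V$. Therefore
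\begin{equation}\label{higman}
T(i_Wa\pi_V)=\Ind(a);\qquad \text{in particular,}\quad T(i_V\pi_V)=\Id_{\Ind V}.
\end{equation}

\section{Restriction to the normalizer of a Sylow subgroup}

\subsection{The result}

In this section $P$ is a Sylow $p$-subgroup of $G$, and $H$ is a subgroup with $N_G(P)\subset H\subset G$.

\begin{theorem}\label{main}
Restriction from $G$ to $H$ sends $G$-negligible morphisms to $H$-negligible ones, and the resulting functor
$$
\overline F:\overline{\Rep_\kk G}\to \overline{\Rep_\kk H}
$$
is an equivalence of $\kk$-linear symmetric monoidal categories. Induction descends to a quasi-inverse of $\overline F$.
\end{theorem}

For $\kk$ algebraically closed and $H=N_G(P)$ this gives Proposition 4.1 and Theorem 4.2 of \cite{EO}, since an equivalence between abelian categories is automatically exact.

\subsection{Proof of Theorem \ref{main}}

For $H$-linear maps $f,f'$, write $f\equiv f'$ if $f-f'$ is $H$-negligible.

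\begin{lemma}\label{key}
If $X,Y\in \Rep_\kk G$ and $f\in \Hom_H(X,Y)$, then $T(f)\equiv f$.
\end{lemma}

\begin{proof}
The only fixed point of $P$ on $G/H$ is the coset $H$. Indeed, if $P$ fixes $gH$, then $g^{-1}Pg$ is a Sylow $p$-subgroup of $H$, so it equals $hPh^{-1}$ for some $h\in H$. Then $gh\in N_G(P)\subset H$, so $g\in H$. Hence all the other $P$-orbits on $G/H$ have size divisible by $p$.

Now let $u\in \Hom_H(Y,X)$. The function $gH\mapsto \Tr(gfg^{-1}u)$ is constant on $P$-orbits, because $u$ commutes with $P$ and the trace is invariant under conjugation. As $p=0$ in $\kk$, only the fixed point contributes to the sum of its values:
$$
\Tr(T(f)u)=\sum_{gH\in G/H}\Tr(gfg^{-1}u)=\Tr(fu).
$$
Thus $T(f)-f$ is $H$-negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The functor $\overline F$ exists.} Let $f\in \Hom_G(X,Y)$ be $G$-negligible and $u\in \Hom_H(Y,X)$. Since $u\equiv T(u)$ and $T(u)$ is $G$-linear, we have $\Tr(fu)=\Tr(fT(u))=0$. So $f$ is $H$-negligible. Hence restriction descends to a $\kk$-linear symmetric monoidal functor $\overline F$.

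{\it It is faithful.} An $H$-negligible $G$-linear map $X\to Y$ is $G$-negligible, since $\Hom_G(Y,X)\subset \Hom_H(Y,X)$.

{\it It is full.} If $f\in \Hom_H(X,Y)$, then $f\equiv T(f)$, and $T(f)$ is $G$-linear.

{\it It is essentially surjective.} For $V\in \Rep_\kk H$, Lemma \ref{key} and \eqref{higman} give
$$
\pi_Vi_V=\Id_V,\qquad i_V\pi_V\equiv T(i_V\pi_V)=\Id_{\Ind V}.
$$
So $i_V:V\to \overline F(\Ind V)$ is an isomorphism in $\overline{\Rep_\kk H}$.

Thus $\overline F$ is an equivalence. For the last assertion, let $a:V\to W$ be $H$-negligible. Then $\Ind(a)=T(i_Wa\pi_V)\equiv i_Wa\pi_V\equiv 0$, so $\Ind(a)$ is $G$-negligible by faithfulness. Hence induction descends to the semisimplifications, and it is a quasi-inverse of $\overline F$ because $i_V$ is natural in $V$.
\end{proof}

\begin{remark}\label{comments}
1. Grouping the terms of $T(f)$ by $P$-orbits expresses $T(f)-f$ as a sum of transfers to $P$ from its proper subgroups. This is the well known fact that $f$ and $T(f)$ have the same image under the Brauer homomorphism at $P$ (cf.\ \cite{BP,Br}). Lemma \ref{key} is what one gets by pairing this statement with $u$.

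2. The proof also applies to infinite groups. Namely, let $\Gamma\to G$ be a surjection from any group, and let $\Delta$ be the preimage of $H$. Then restriction gives an equivalence $\overline{\Rep_\kk \Gamma}\cong\overline{\Rep_\kk \Delta}$. Indeed, $\Gamma/\Delta=G/H$, and the function in the proof of Lemma \ref{key} is $\Delta$-invariant, hence still constant on $P$-orbits. The rest of the argument is unchanged.
\end{remark}

\subsection{Application: the Green correspondence for modules of dimension prime to $p$}

We can now reverse the direction of the argument in \cite{EO} and obtain the correspondence between indecomposable modules from the equivalence. Call a module {\it negligible} if each of its indecomposable summands has dimension divisible by $p$.

\begin{corollary}[cf.\ \cite{G2}]\label{green}
Let $\kk$ be algebraically closed. There is a bijection $X\mapsto X^\circ$ between the isomorphism classes of indecomposable modules of dimension prime to $p$ over $G$ and over $H$, such that
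$$
X|_H\cong X^\circ\oplus A,\qquad \Ind X^\circ\cong X\oplus B,
$$
with $A$ and $B$ negligible.
\end{corollary}

\begin{proof}
We recall the standard description of simple objects (cf.\ \cite{EO}, Subsection 2.2). By Fitting's lemma, an endomorphism of an indecomposable module $Y$ is a scalar $\lambda$ plus a nilpotent, so its trace is $\lambda\dim Y$. If $f:X\to Y$ is a non-isomorphism between indecomposables, then $fu$ is not invertible for any morphism $u:Y\to X$, so $\Tr(fu)=0$. Hence, in the semisimplification, the indecomposables of dimension divisible by $p$ become zero, while the remaining ones have endomorphism algebra $\kk$, with no nonzero morphisms between non-isomorphic ones. So the semisimplification is semisimple, and the latter modules are its simple objects, without repetitions. By Theorem \ref{main}, restriction and induction define mutually inverse bijections between the simple objects for $G$ and for $H$, which is the claim.
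\end{proof}

\section{Restriction to other subgroups}

The following converse shows that Theorem \ref{main} accounts for all subgroups for which restriction gives an equivalence. We test the functor on $\Ind\be$, as is done for a related question in \cite{ESS}, Subsection 2.3.

\begin{proposition}\label{converse}
Let $H$ be any subgroup of $G$. If restriction descends to a full functor $\overline{\Rep_\kk G}\to \overline{\Rep_\kk H}$, then $H$ contains the normalizer of a Sylow $p$-subgroup of $G$.
\end{proposition}

\begin{proof}
Let $M=\kk[G/H]$, and let $K$ be $G$ or $H$. The spaces $\Hom_K(\be,M)$ and $\Hom_K(M,\be)$ have bases $v_O$ and $\lambda_O$ labeled by the $K$-orbits $O\subset G/H$, where $v_O$ is the sum of the elements of $O$, and $\lambda_O$ is the sum of the corresponding coordinate functions. We have $\lambda_{O'}(v_O)=\delta_{O,O'}|O|$. So the dimension of $\Hom(\be,M)$ in $\overline{\Rep_\kk K}$ is the number $n_K$ of $K$-orbits of size prime to $p$.

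Clearly $n_G\le 1\le n_H$, while fullness gives $n_H\le n_G$. Thus $n_G=n_H=1$. Since $n_G=1$, the index $[G:H]$ is prime to $p$, so $H$ contains a Sylow $p$-subgroup $P$ of $G$. If $g\in N_G(P)$, then $P$ fixes $gH$, so the $H$-orbit of $gH$ has size prime to $p$. Since $n_H=1$, this orbit is $\{H\}$, i.e., $g\in H$.
\end{proof}

\end{document}
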